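\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ad}{a^\dagger}
\newcommand{\one}{\mathbf 1}
\newcommand{\sn}{\mathsf n}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
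\newcommand{\nn}[1]{\lVert#1\rVert}
\newcommand{\nB}[1]{\lVert#1\rVert_{\mathrm B}}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Optimal Lieb--Robinson decay for continuum fermions]{Optimal Lieb--Robinson decay for continuum fermions in rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fermions in $\R^d$ with an external potential $V$ and an ultraviolet regularized pair potential $W$. If $V$ has $n_V\ge2$ bounded derivatives and $|W(x)|\lesssim|x|^{-n_W}$, the Lieb--Robinson bound of Hinrichs, Lemm, and Siebert decays in the distance with exponent $\min\{n_V/4,n_W/2\}$. We prove a bound with exponent $\min\{n_V+4,\,n_W-d/2\}$ for all $n_V\ge0$ and $n_W>d$, and we show that this exponent is optimal. The potential $V$ need not be smooth or bounded, and the bound grows only exponentially in time. If $2n_V+4>d$ and $n_W>2d$, we obtain a polynomial many-body light cone. No linear light cone holds uniformly in these classes of potentials. As an application of the method, we construct the infinite-volume dynamics for every selfadjoint one-body Hamiltonian and every integrable $W$.
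\end{abstract}

\maketitle

\section{Introduction}
\noindent
Lieb--Robinson bounds (LRBs) \cite{LR} say that a time-evolved local observable almost commutes with distant observables, uniformly in the size of the system. On the lattice, they underlie the construction of the infinite-volume dynamics and the theory of gapped ground states \cite{HK,NS,NSY,CLY}. In the continuum, particles can be arbitrarily fast, and much less is known.

Gebert, Nachtergaele, Reschke, and Sims \cite{GNRS} proved an LRB in operator norm for the fermionic Hamiltonian
\begin{equation}\label{eq:H}
H_\Lambda=\mathrm d\Gamma(-\tfrac12\Delta+V)+\int_\Lambda\int_\Lambda W(x-y)\,\ad(\ph_x)\ad(\ph_y)a(\ph_y)a(\ph_x)\dd x\dd y,
\end{equation}
in which the interaction is smeared by translates $\ph_x$ of a fixed function. Their bound decays exponentially, for a class of entire $V$ and exponentially decaying $W$. Hinrichs, Lemm, and Siebert \cite{HLS} allowed $V$ with $n_V\ge2$ bounded derivatives and $|W(x)|\lesssim|x|^{-n_W}$. Both works estimate a quantity $F^\Lambda_t(f,g)$ that measures how the interaction changes the anticommutators of two field operators, see \eqref{eq:F}. For normalized $f,g$ with supports at distance $R$, \cite[Theorem~2.7]{HLS} gives
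\begin{equation}\label{eq:HLS}
F_t^\Lambda(f,g)\lesssim\exp\big(C\ip t^{3d+3+2\delta}\big)\,R^{-n/2},\qquad n\le\frac{n_V}2\wedge n_W,\quad\delta>0 .
\end{equation}
LRBs are also known for interactions built from localized frames \cite{BDN}. Very recently, Lemm, Lu, and Singh \cite{LLS} obtained a state-dependent LRB in one dimension without regularization, for $V=0$ and smooth $W\ge0$ of finite range.

The bound \eqref{eq:HLS} leaves several questions open. It does not apply to discontinuous potentials or to the Coulomb singularities of a crystal. It does not identify the true decay rate. Finally, it is only useful for times below a small power of $\log R$.

\medskip
Our main result (Theorem~\ref{thm:main}) is the estimate
\begin{equation}\label{eq:intro}
F_t^\Lambda(f,g)\lesssim|t|\,\e^{C|t|}\,R^{-p},\qquad p=(n_V+4)\wedge\Big(n_W-\frac d2\Big),
\end{equation}
for all $d\ge1$, $n_V\ge0$ and $n_W>d$. The case $n_V=0$ includes every potential covered by the Kato--Rellich theorem. The exponent $p$ is optimal in this whole range (Theorem~\ref{thm:opt}).

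If $2n_V+4>d$ and $n_W>2d$, we also prove a polynomial light cone $R\lesssim|t|^z$ (Theorem~\ref{thm:cone}). This covers all Kato--Rellich potentials for $d\le3$. For rapidly decaying $W$, our upper and lower bounds place the best exponent in the range
\[
1+\frac1{2n_V+4}\le z\le1+\frac{d+2}{2n_V+4-d}.
\]
We do not determine its exact value.

\medskip
We now describe the \emph{methods}. The iteration in \cite{GNRS,HLS} integrates the absolute value of a one-body kernel, and therefore needs this kernel to decay fast enough. We track instead the \emph{degree} of an observable as a polynomial in the field operators. The free dynamics preserves the degree, however rough $V$ is. The commutator of the interaction with a polynomial $B$ of degree $n$ has norm $O(n\nn B)$, uniformly in $\Lambda$. For spin systems, this inequality and the resulting low-degree approximation of the dynamics are due to Kuwahara \cite{Ku}. For lattice fermions, a Frobenius-norm version appears in \cite{FFF}, and the degree is used together with the interaction picture in \cite{ZMT}. We extend Kuwahara's inequality to non-orthogonal fermionic modes.

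The central new step is a deformation of the model. We add small auxiliary components to the vectors $\e^{\ii uT}\ph_x$, where $T=-\frac12\Delta+V$, so that distant vectors become exactly orthogonal. In the auxiliary vacuum, the effect of the deformation is of second order. Markov's inequality for polynomials, used in the spirit of the polynomial method of complexity theory \cite{NiSz}, then yields twice the one-body decay exponent. A bootstrap argument shows that the tail of $W$ enters through its $L^2$-norm. For the light cone, we combine the deformation with the block decomposition of Haah, Hastings, Kothari, and Low \cite{HHKL}, following its use for power-law interactions by Tran et al.\ \cite{Tr}. The one-body input comes from the wave equation method of Cheeger, Gromov, and Taylor \cite{CGT}; see also \cite{Re}.

\medskip
As an \emph{application}, we construct the infinite-volume dynamics on the CAR algebra (Theorem~\ref{thm:limit}). In \cite[Corollary~2.11]{HLS}, this requires $n_V>4d$ and $n_W>2d$. We only need $W\in L^1$ and a selfadjoint one-body Hamiltonian.

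\subsection*{Organization of the paper}
Section~\ref{sec:results} contains the hypotheses and the theorems. The one-body estimates are proved in Section~\ref{sec:one}, the degree estimates in Section~\ref{sec:degree}, and the many-body bounds in Section~\ref{sec:many}. Section~\ref{sec:opt} gives the lower bounds and Section~\ref{sec:app} the infinite-volume limit.

\subsection*{Notation}
\begin{itemize}
\item $\ip t=(1+t^2)^{1/2}$ and $a\wedge b=\min\{a,b\}$. Scalar products are antilinear in the first entry.
\item $a^\#$ stands for $a$ or $\ad$. The graded commutator $[A,B\}$ is $\{A,B\}$ if $A$ and $B$ are both odd, and $[A,B]$ otherwise.
\item Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $d$, $\ph$ and the parameters $s,c_V,n_W,c_W$ introduced below. The letter $M$ denotes an arbitrarily large exponent, on which constants may also depend.
\end{itemize}

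\section{Model and main results}\label{sec:results}
\noindent
Let $\fh=L^2(\R^d)$ and $T=-\frac12\Delta+V$. We fix a Schwartz function $\ph$ and write $\ph_x=\ph(\cdot-x)$.

\begin{hyp}\label{hyp:V}
The potential $V$ is real and bounded relative to $-\frac12\Delta$ with relative bound less than one, and $T\ge1$. The numbers $s\ge2$ and $c_V$ are such that $H^s(\R^d)\subset\mathcal D(T^{s/2})$ and $\nn{T^{s/2}f}\le c_V\nn f_{H^s}$.
\end{hyp}

\begin{rem}\label{rem:s}
The condition $T\ge1$ is a normalization, since adding a constant to $V$ changes none of the quantities estimated in this section. One can always take $s=2$. If $V\in W^{n_V,\infty}(\R^d)$, one can take
\[
s=n_V+2,
\]
because $T\colon H^{r+2}\to H^r$ is bounded for $r=0,\dots,n_V$ and $T^{1/2}\colon H^1\to L^2$ is bounded.
\end{rem}

We begin with a one-body bound. Its light cone is exactly linear, whereas the one in \cite[Theorem~2.2]{HLS} is almost linear.

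\begin{thm}[One-body Lieb--Robinson bound]\label{thm:one}
Assume Hypothesis~\ref{hyp:V}. For all $x\in\R^d$, $t\in\R$ and $R>0$,
\[
\nn{\one_{\{|\cdot-x|\ge R\}}\e^{-\ii tT}\ph_x}\lesssim(\ip t/R)^s .
\]
\end{thm}

\begin{hyp}\label{hyp:W}
The function $W$ is measurable, real and even, and $|W(x)|\le c_W(1\wedge|x|^{-1})^{n_W}$ for a real number $n_W>d$.
\end{hyp}

Let $a(f)$ and $\ad(f)$ be the annihilation and creation operators on the fermionic Fock space over $\fh$, so that $\{a(f),\ad(g)\}=\ip{f,g}$ and $\nn{a(f)}=\nn f$. They generate the CAR algebra $\cA$. For bounded measurable $\Lambda\subset\R^d$, we write \eqref{eq:H} as $H_\Lambda=\mathrm d\Gamma(T)+I_\Lambda$ and set
\[
\tau^\Lambda_t(A)=\e^{\ii tH_\Lambda}A\e^{-\ii tH_\Lambda},\qquad\tau^0_t(A)=\e^{\ii t\mathrm d\Gamma(T)}A\e^{-\ii t\mathrm d\Gamma(T)} .
\]
Then $\tau^0_t(a(f))=a(\e^{\ii tT}f)$. The quantity studied in \cite{GNRS,HLS} can be written as
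\begin{equation}\label{eq:F}
F^\Lambda_t(f,g)=\sum_{a^\#\in\{a,\ad\}}\nn{\{\tau^\Lambda_t(a(f))-\tau^0_t(a(f)),a^\#(g)\}} .
\end{equation}

\begin{thm}[Many-body Lieb--Robinson bound]\label{thm:main}
Assume Hypotheses~\ref{hyp:V} and~\ref{hyp:W}, and let
\[
p=(s+2)\wedge\Big(n_W-\frac d2\Big).
\]
For all $\Lambda$, all $t\in\R$ and all $f,g\in L^2(\R^d)$ with $\dist(\supp f,\supp g)\ge R\ge0$,
\[
F^\Lambda_t(f,g)\le C|t|\,\e^{C|t|}\ip R^{-p}\nn f\nn g .
\]
\end{thm}

\begin{thm}[Polynomial light cone]\label{thm:cone}
Assume in addition that $2s>d$, $n_W>2d$ and $R>0$. Then
\[
F^\Lambda_t(f,g)\le C\bigg(\frac{\ip t^{s+3}}{R^{s+2}}+\frac{\ip t^{2s+2}}{R^{2s-d}}+\frac{\ip t^{n_W-d+1}}{R^{n_W-2d}}\bigg)\nn f\nn g .
\]
\end{thm}

\begin{rem}
The last bound is small for $R\gg\ip t^z$, where
\[
z=1+\max\Big\{\frac{d+2}{2s-d},\frac{d+1}{n_W-2d}\Big\}.
\]
For $s=2$ and rapidly decaying $W$, this gives $z=2,3,6$ in dimensions $d=1,2,3$. For $s\ge d+2$ and $n_W\ge2d+s+2$, it gives the decay $R^{-p}$ of Theorem~\ref{thm:main} with a polynomial prefactor. The dependence of $z$ on $n_W$ agrees with \cite{Tr}. In view of \cite{KS}, we do not expect it to be optimal.
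\end{rem}

To state the lower bounds, fix an integer $n_V\ge0$ and a number $n_W>d$. Let $\mathbf F_t(R)$ be the supremum of $F^\Lambda_t(f,g)$ over
\begin{itemize}
\item all real $V$ whose derivatives of orders $0,\dots,n_V$ are bounded by one,
\item all $W$ satisfying Hypothesis~\ref{hyp:W} with $c_W=1$,
\item all $\Lambda$ and all normalized $f,g$ with $\dist(\supp f,\supp g)\ge R$.
\end{itemize}

\begin{thm}[Optimality]\label{thm:opt}
Assume $\int\ph\ne0$ and let $p=(n_V+4)\wedge(n_W-d/2)$.
\begin{enumerate}
\item[(i)] For every $t\ne0$ there are $c_t,C_t>0$ such that $c_tR^{-p}\le\mathbf F_t(R)\le C_tR^{-p}$ for all large $R$.
\item[(ii)] There is $c>0$ such that $\mathbf F_t\big(c\,t^{1+1/(2n_V+4)}\big)\ge c$ for all large $t$.
\end{enumerate}
\end{thm}

Optimality thus refers to the class of potentials. The examples depend on $R$ and $t$.

\begin{rem}
The condition $n_W>d$ is also used in the proof in \cite{HLS}; see Corollary~4.3 and Lemma~B.1 there. Theorem~2.7 of \cite{HLS} is stated as a bound on $F^\Lambda_t(f,g)^2$ by a multiple of $\iint(1\wedge\ip t/|x-y|)^n|f(x)|^2|g(y)|^2\dd x\dd y$. We work with its consequence \eqref{eq:HLS}, because the integral form cannot hold for all $f,g$ uniformly in $\Lambda$. Indeed, let $V=0$ and let $f=g$ be a normalized function dilated to a large scale. The double integral tends to zero, while the lower bound of Lemma~\ref{lem:hole} below tends to $|\e^{-\ii tS(0)}-1|$.
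\end{rem}

For the last result, both hypotheses are dropped.

\begin{thm}[Infinite-volume dynamics]\label{thm:limit}
Let $T$ be any selfadjoint operator on $L^2(\R^d)$, let $W\in L^1(\R^d)$ be real and even, and let $H_\Lambda=\mathrm d\Gamma(T)+I_\Lambda$. There is a strongly continuous group $(\tau_t)_{t\in\R}$ of automorphisms of $\cA$ such that
\[
\lim_{k\to\infty}\nn{\tau^{\Lambda_k}_t(A)-\tau_t(A)}=0,
\]
locally uniformly in $t$, for all $A\in\cA$ and all sequences of bounded measurable sets $\Lambda_k\uparrow\R^d$.
\end{thm}

Under their respective hypotheses, Theorems~\ref{thm:main} and~\ref{thm:cone} therefore also hold for $\tau_t$.

\section{From the Wave Equation to One-Particle Bounds}\label{sec:one}
\noindent
Fix an even function $\chi\in C_0^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$, and set $\chi_k=\chi(\sqrt T/k)$ for $k>0$. The following maximal velocity bound is of the type proved in \cite{APSS} and \cite[Proposition~3.1]{HLS}.

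\begin{prop}\label{prop:speed}
If $\dist(Z,Z')\ge\rho>0$ and $8k|u|\le\rho$, then $\nn{\one_Z\e^{\ii uT}\chi_k\one_{Z'}}\lesssim(k\rho)^{-M}$.
\end{prop}

\begin{proof}
For a bounded real Lipschitz function $\psi$ and $h\in H^1$, we have in the sense of forms
\[
\operatorname{Re}\ip{\e^{\psi}h,T\e^{-\psi}h}=\ip{h,Th}-\tfrac12\nn{h\nabla\psi}^2\ge-\tfrac12\nn{\nabla\psi}_\infty^2\nn h^2 .
\]
Hence $\nn{\e^\psi\e^{-rT}\e^{-\psi}}\le\exp(r\nn{\nabla\psi}_\infty^2/2)$ for $r>0$. Optimizing over $\psi$ gives the Davies--Gaffney estimate $\nn{\one_Z\e^{-rT}\one_{Z'}}\le\exp(-\dist(Z,Z')^2/4r)$ for all $Z,Z'$. For a nonnegative selfadjoint operator, this estimate implies $\one_Z\cos(r\sqrt T)\one_{Z'}=0$ for $|r|<\dist(Z,Z')$, by \cite[Theorem~2]{Si}.

The function $G(\lambda)=\e^{\ii u\lambda^2}\chi(\lambda/k)$ is even, so $G(\sqrt T)=(2\pi)^{-1}\int\widehat G(r)\cos(r\sqrt T)\dd r$ with
\[
\widehat G(r)=k\int\chi(\lambda)\exp\Big(\ii kr\Big(\frac{ku}r\lambda^2-\lambda\Big)\Big)\dd\lambda .
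\]
Only $|r|\ge\rho$ contributes to $\one_ZG(\sqrt T)\one_{Z'}$. There $|2ku\lambda/r-1|\ge\frac12$ on $\supp\chi$, and integration by parts gives $|\widehat G(r)|\lesssim k(k|r|)^{-M-1}$. It remains to integrate over $r$.
\end{proof}

A family of vectors $(v_j)$ has \emph{Bessel bound} $b$ if $\nn{\sum_jc_jv_j}\le b\nn c_{\ell^2}$ for all $c$. Equivalently, $\sum_j|\ip{h,v_j}|^2\le b^2\nn h^2$ for all $h$. For a family $v=(v_x)_{x\in\R^d}$, let $\nB v$ be the least common Bessel bound of the families $(v_{x+j})_{j\in\Z^d}$, $x\in\R^d$. Families indexed by a subset of $\R^d$ are extended by zero. We write
\[
v^u_x=\e^{\ii uT}\ph_x .
\]

\begin{lem}\label{lem:bessel}
\leavevmode
\begin{enumerate}
\item[(i)] For $u\in\R$ and $k>0$, we have $\nB{v^u}+\nB{Tv^u}\lesssim1$ and $\nB{\one_{\{\sqrt T\ge k\}}v^u}\lesssim k^{-s}$.
\item[(ii)] Let $\dist(X,Z)\ge\rho>0$, $|u|\le|t|$ and $k=\rho/(16\ip t)$. Then
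\[
\nB{(\one_Z\ph_x)_{x\in X}}\lesssim\ip\rho^{-M},\qquad\nB{(\one_Z\chi_kv^u_x)_{x\in X}}\lesssim k^{-M}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\Big|\sum_jc_j\ph_{x+j}(y)\Big|^2\le\Big(\sum_j|c_j|^2|\ph_{x+j}(y)|\Big)\sum_{j:\,c_j\ne0}|\ph_{x+j}(y)| .
\]
The last sum is bounded. It is $O(\ip\rho^{-M})$ if $y\in Z$ and all points $x+j$ that occur lie in $X$. Integration over $y$ gives $\nB{v^0}\lesssim1$ and the first bound in (ii). The same argument applies to the derivatives of $\ph$. Hence $\nB{T^{s/2}v^0}\lesssim1$ by Hypothesis~\ref{hyp:V}, which implies (i).

For the last bound we may assume $k\ge1$. Split $\ph_x$ into its parts inside and outside the $\rho/2$-neighborhood of $X$. By Proposition~\ref{prop:speed} and the first bound in (ii), they contribute $O((k\rho)^{-M})$ and $O(\rho^{-M})$. Since $\rho\ge k$, the claim follows.
\end{proof}

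\begin{proof}[\textbf{Proof of Theorem~\ref{thm:one}}]
Write $v^{-t}_x=(1-\chi_k)v^{-t}_x+\chi_kv^{-t}_x$ and apply Lemma~\ref{lem:bessel} with $X=\{x\}$, $\rho=R$ and $M=s$.
\end{proof}

\section{From Bernstein's Inequality to Low-Degree Approximation}\label{sec:degree}
\noindent
We use two classical inequalities. By \emph{Bernstein's inequality}, an entire function $G$ of exponential type at most $\sigma$ satisfies $|G'(0)|\le\sigma\sup_\R|G|$ \cite[Chapter~11]{Bo}. By \emph{Markov's inequality}, a polynomial $P$ of degree $n$ satisfies $\sup_J|P'|\le2n^2|J|^{-1}\sup_J|P|$ on every compact interval $J$ \cite[Chapter~4]{DL}. Both extend to operator-valued functions by taking matrix elements.

For a Hilbert space $\fk$, let $\cA(\fk)$ be its CAR algebra. Let $\cP_n\subset\cA(\fk)$ be the closed span of all products of at most $n$ operators $a^\#(h)$. If $\fk\subset\fk'$, then $\cA(\fk)\subset\cA(\fk')$ isometrically \cite[Section~5.2.2]{BR}. The projection $\Pi$ onto the Fock space over $\fk$ commutes with $\cA(\fk)$. The compression $\E(A)=\Pi A\Pi$, viewed as an operator on that Fock space, is therefore a contractive $\cA(\fk)$-bimodule map. In a normal ordered monomial, it replaces each vector by its projection onto $\fk$.

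The next lemma is a fermionic version of \cite[Theorem~2.1]{Ku} for non-orthogonal modes.

\begin{lem}\label{lem:bern}
Let $q\in\{2,4\}$ and $0\le r\le q$. Let $(v^1_j),\dots,(v^q_j)$ be finite families in $\fk$ with Bessel bounds $b_1,\dots,b_q$, let $|c_j|\le1$, and set
\[
K=\sum_jc_j\,\ad(v^1_j)\cdots\ad(v^r_j)\,a(v^{r+1}_j)\cdots a(v^q_j).
\]
For $B\in\cP_n$, we have $[K,B]\in\cP_{n+q-2}$ and $\nn{[K,B]}\le64\,n\,b_1\cdots b_q\nn B$.
\end{lem}

\begin{proof}
The first claim follows from the CAR and the Leibniz rule. For the second, we may assume by scaling that all $b_i=\frac12$. The map $Q\colon(z^i_j)\mapsto\sum_{i,j}z^i_jv^i_j$ is then a contraction from $\ell^2$ to $\fk$, and $z\mapsto(Qz,(1-Q^*Q)^{1/2}z)$ is an isometry. Hence there is an orthonormal family $(e^i_j)$ in $\fk\oplus\ell^2$ that projects onto $(v^i_j)$. Define $\widetilde K$ like $K$ with $e^i_j$ in place of $v^i_j$. Then $[K,B]=\E([\widetilde K,B])$.

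The real and imaginary parts of $\widetilde K$ have the form $H=\sum_jH_j$. Here $H_j$ is an even selfadjoint contraction in $\cA(\fk_j)$, and the spaces $\fk_j=\operatorname{span}\{e^1_j,\dots,e^q_j\}$ are mutually orthogonal. In particular, the $H_j$ commute. By density and multilinearity, we may assume that $B$ is a finite sum of products of at most $n$ fields, each with argument in one $\fk_j$ or orthogonal to all of them. Such a product commutes with all but at most $n$ of the $H_j$. Thus $\zeta\mapsto\e^{\ii\zeta H}B\e^{-\ii\zeta H}$ has exponential type at most $2n$. Its norm on $\R$ is $\nn B$, so Bernstein's inequality gives $\nn{[H,B]}\le2n\nn B$. Therefore $\nn{[K,B]}\le4n\nn B$, and $4\cdot2^q\le64$.
\end{proof}

A \emph{kernel} is a real, bounded, measurable function $w$ on $\R^d\times\R^d$ with compact support. It is \emph{dominated} by $\omega$ if $|w(x,y)|\le\omega(x-y)$. For a measurable family $v$, we set
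\[
I(w,v)=\iint w(x,y)\,\ad(v_x)\ad(v_y)a(v_y)a(v_x)\dd x\dd y .
\]
Such integrals reduce to lattice sums through the identity
\begin{equation}\label{eq:slice}
\iint G(x,y)\dd x\dd y=\int_{\R^d}\int_{[0,1)^d}\sum_{j\in\Z^d}G(x+j,x+j+z)\dd x\dd z .
\end{equation}

\begin{cor}\label{cor:bern}
\leavevmode
\begin{enumerate}
\item[(i)] If $w$ is dominated by $\omega$ and $B\in\cP_n$, then $\nn{[I(w,v),B]}\le64\,n\nn\omega_1\nB v^4\nn B$.
\item[(ii)] For families as in Lemma~\ref{lem:bern} and any $c\in\ell^2$, we have $\nn{\sum_jc_j\ad(v^1_j)a(v^2_j)a(v^3_j)}\le64\,b_1b_2b_3\nn c_{\ell^2}$.
\item[(iii)] Let $(v_j)$ be a finite family with Bessel bound $b$, let $\sn_j=\ad(v_j)a(v_j)$, and let $C_j\in\cP_n$. Then
\[
\Big\|\sum_j\sn_jC_j\Big\|,\ \Big\|\sum_jC_j\sn_j\Big\|\le64(n+2)b^2\sup_{c_j\in[-1,1]}\Big\|\sum_jc_jC_j\Big\| .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:bern} and \eqref{eq:slice}. For the other parts, enlarge $\fk$ by orthonormal vectors $e_j,e_j'$ orthogonal to it. Up to a sign, the operator in (ii) is the commutator of $\sum_j\ad(e_j)\ad(v^1_j)a(v^2_j)a(v^3_j)$ with $\sum_jc_ja(e_j)\in\cP_1$, so the lemma applies.

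For (iii), let $\sigma_j=a(e'_j)a(e_j)$. The operators $\sigma_j+\sigma_j^*$ are commuting selfadjoint contractions, and they commute with $\cA(\fk)$. By their joint spectral decomposition, the norm of $B=\sum_jC_j(\sigma_j+\sigma^*_j)\in\cP_{n+2}$ is at most the supremum in (iii). Let $K=\sum_j\sn_j\sigma_j$. Since $\sigma_j\Pi=0$ and $\sigma_j\sigma_l^*\Pi=\delta_{jl}\Pi$, we have $\E([K,B])=\sum_j\sn_jC_j$. Lemma~\ref{lem:bern} gives the first bound, and taking adjoints gives the second.
\end{proof}

We say that an operator $K$ has \emph{strength} $\kappa$ if
\[
[K,B]\in\cP_{n+2}\quad\text{and}\quad\nn{[K,B]}\le\kappa n\nn B\qquad\text{for all }n\ge1,\ B\in\cP_n .
\]
Let $K(\theta)$, $\theta\in[0,L]$, be a piecewise norm continuous family of selfadjoint operators of strength $\kappa$. Let $\beta_{\theta',\theta}$ be the automorphism that propagates solutions of $B'(\theta)=\ii[K(\theta),B(\theta)]$ from $\theta$ to $\theta'$, and put $\beta=\beta_{L,0}$. By Duhamel's formula,
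\begin{equation}\label{eq:trivial}
\nn{\beta(B)-B}\le\kappa nL\nn B\qquad\text{for }B\in\cP_n .
\end{equation}
Divide $[0,L]$ into $m=\lceil6\e\kappa L\rceil$ equal intervals. For $n\ge4$, define $\beta_n$ by truncating the Dyson series on the $l$-th interval after order $3^{l-1}n$ and composing the $m$ resulting maps.

\begin{lem}\label{lem:dyson}
Let $A\in\cP_4$, $n\ge4$ and $N=3^mn$. The following hold with absolute constants.
\begin{enumerate}
\item[(i)] $\beta_n(A)$ lies in $\cP_N$. It is a finite linear combination of integrals of nested commutators $[K(\theta_r),\dots[K(\theta_1),A]\dots]$ with $0\le r\le N$.
\item[(ii)] $\nn{\beta(A)-\beta_n(A)}\lesssim(1\wedge\kappa L)2^{-n}\nn A$.
\item[(iii)] If $K'$ is bounded and has strength $\kappa'$, then
\[
\nn{[K',\beta(A)]}\lesssim\kappa'3^m\nn A,\qquad\nn{[K',\beta(A)-\beta_n(A)]}\lesssim\kappa'N2^{-n}\nn A .
\]
\end{enumerate}
\end{lem}

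\begin{proof}
Let $B\in\cP_\nu$. On an interval of length $\theta\le(6\e\kappa)^{-1}$, the $r$-th Dyson term lies in $\cP_{\nu+2r}$. For $r>\nu$, its norm is at most
\begin{equation}\label{eq:term}
\frac{(\kappa\theta)^r(\nu+2r)^r}{r!}\nn B\le(3\e\kappa\theta)^r\nn B\le2^{-r}\nn B .
\end{equation}
The truncation after order $\nu$ thus lies in $\cP_{3\nu}$, and its error is at most $6\e\kappa\theta\,2^{-\nu}\nn B$. Applying this with $\nu=3^{l-1}n$ and $\theta=L/m$ gives (i). Since the exact evolution is isometric, the total error is at most $\big(\prod_l(1+6\e\kappa\theta\,2^{-3^{l-1}n})-1\big)\nn A$, which gives (ii). For (iii), write $\beta(A)-\beta_n(A)=\sum_{\nu\ge n}(\beta_{\nu+1}(A)-\beta_\nu(A))$. The summands lie in $\cP_{3^m(\nu+1)}$ and have norm $O(2^{-\nu}\nn A)$. This proves the second bound, and the case $n=4$ gives the first.
\end{proof}

\section{From Low-Degree Approximation to Many-Body Bounds}\label{sec:many}
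\noindent
In this section, Hypotheses~\ref{hyp:V} and~\ref{hyp:W} are in force. Applying $\tau^\Lambda_{-t}$ inside the norms in \eqref{eq:F} and taking adjoints shows that
\begin{equation}\label{eq:sym}
F^\Lambda_t(f,g)=F^\Lambda_{-t}(g,f).
\end{equation}
It therefore suffices to prove the theorems for $t>0$. Let $w_\Lambda(x,y)=\one_{\Lambda\times\Lambda}(x,y)W(x-y)$. In the interaction picture,
\begin{equation}\label{eq:IP}
\tau^\Lambda_t=\beta\circ\tau^0_t,\qquad\text{where $\beta$ is generated by }K(\theta)=I(w_\Lambda,v^{t-\theta}),\quad\theta\in[0,t].
\end{equation}
By Corollary~\ref{cor:bern}\,(i), $K(\theta)$ has strength $C$, uniformly in $\Lambda$.

\subsection{Two reductions}
By \eqref{eq:trivial}, we have $F^\Lambda_t(f,g)\lesssim(1\wedge t)\nn f\nn g$. This proves Theorems~\ref{thm:main} and~\ref{thm:cone} for $R\le44$.

\begin{lem}\label{lem:whitney}
It suffices to prove Theorems~\ref{thm:main} and~\ref{thm:cone} in the case
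\begin{equation}\label{eq:geom}
R\ge1,\qquad\supp f\subset\{|x|\le R\},\qquad\supp g\subset\{|x|\ge20R\},\qquad\nn f=\nn g=1 .
\end{equation}
\end{lem}

\begin{proof}
Let $f,g$ have supports at distance at least $R\ge44$. By density, we may take the supports compact. Call two dyadic cubes $Q,Q'$ of equal diameter $r$ separated if $\dist(Q,Q')\ge20r$. The sets $Q\times Q'$, for separated pairs whose parents are not separated, partition $\{x\ne y\}$. On such a set $|x-y|\le44r$. Hence each cube has a bounded number of partners, and only $r\ge R/44$ contributes to $f\otimes g$. The operators in \eqref{eq:F} are linear or antilinear in each argument, so
\[
F^\Lambda_t(f,g)\le\sum_{(Q,Q')}F^\Lambda_t(\one_Qf,\one_{Q'}g).
\]
After translation and normalization, each term is of the type \eqref{eq:geom} with $r$ in place of $R$. For fixed $r$, the Cauchy--Schwarz inequality gives $\sum\nn{\one_Qf}\nn{\one_{Q'}g}\lesssim\nn f\nn g$. The bounds in both theorems are comparable to sums of negative powers of $r$. They can therefore be summed over the dyadic scales $r\ge R/44$.
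\end{proof}

The second reduction removes the high energies from $f$ and $g$. Their fast oscillation in time gains two powers over Lemma~\ref{lem:bessel}\,(i).

\begin{lem}\label{lem:high}
If $f=\one_{\{\sqrt T\ge k\}}f$, then $\nn{\tau^\Lambda_t(a(f))-\tau^0_t(a(f))}\lesssim\ip tk^{-s-2}\nn f$ for all $t\in\R$.
\end{lem}

\begin{proof}
By the CAR and the symmetry of $W$,
\begin{equation}\label{eq:J}
J(h)\coloneqq[I_\Lambda,a(h)]=-2\iint w_\Lambda(x,y)\ip{h,\ph_x}\,\ad(\ph_y)a(\ph_y)a(\ph_x)\dd x\dd y .
\end{equation}
Let $h=\one_{\{\sqrt T\ge k\}}h$. By Lemma~\ref{lem:bessel}\,(i), the sequence $(\ip{h,\ph_{x+j}})_j$ has $\ell^2$-norm $O(k^{-s}\nn h)$. Corollary~\ref{cor:bern}\,(ii) and \eqref{eq:slice} give $\nn{J(h)}\lesssim k^{-s}\nn h$.

Since $\ph_x\in\mathcal D(T)$, the operator $J(h)$ lies in the domain of the generator of $\tau^0$, and hence of $\tau^\Lambda$. The commutator $[\mathrm d\Gamma(T),J(h)]$ is a sum of three terms like \eqref{eq:J}, with $T$ applied to the argument of one field operator. It obeys the same bound, because $\nB{Tv^0}\lesssim1$. So does $[I_\Lambda,J(h)]$, because $J(h)\in\cP_3$. Thus
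\[
\nn{J(h)}+\nn{[H_\Lambda,J(h)]}\lesssim k^{-s}\nn h .
\]
Put $h_u=\ii T^{-1}\e^{\ii(t-u)T}f$. Then $h_u'=\e^{\ii(t-u)T}f$ and $\nn{h_u}\le k^{-2}\nn f$. Duhamel's formula and an integration by parts give
\[
\tau^\Lambda_t(a(f))-\tau^0_t(a(f))=\ii\int_0^t\tau^\Lambda_u(J(h'_u))\dd u=\ii\,\tau^\Lambda_u(J(h_u))\Big|_{u=0}^{u=t}+\int_0^t\tau^\Lambda_u([H_\Lambda,J(h_u)])\dd u ,
\]
and the claim follows.
\end{proof}

Given $t,R>0$, we call a vector $h$ \emph{confined} to $X$ if $\nn h\le1$ and
\[
\nn{\one_{X^{\mathrm c}}\e^{-\ii uT}h}\le C_0(\ip t/R)^{2s}\qquad\text{for all }u\in[0,t].
\]
Here $C_0$ is a sufficiently large fixed constant. Assume \eqref{eq:geom} and set
\begin{equation}\label{eq:AB}
k=\frac R{8t},\qquad A=a(\e^{\ii tT}\chi_kf),\qquad B=a^\#(\chi_kg).
\end{equation}
By Proposition~\ref{prop:speed}, the arguments of $A$ and $B$ are confined to $\{|x|\le2R\}$ and $\{|x|\ge19R\}$, respectively. We apply Lemma~\ref{lem:high} to $(1-\chi_k)f$ and, through \eqref{eq:sym}, to $(1-\chi_k)g$. With $\beta$ from \eqref{eq:IP}, this gives
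\begin{equation}\label{eq:reduced}
F^\Lambda_t(f,g)\lesssim\ip t(t/R)^{s+2}+\max_\#\nn{\{\beta(A)-A,B\}} .
\end{equation}

\subsection{A second-order locality estimate}
We need a slightly larger class of evolutions than \eqref{eq:IP}. A \emph{generator} is an operator of one of the forms
\[
I(w,v^u)\qquad\text{or}\qquad\sn(c)=\sum_{j\in\Z^d}c_j\,\ad(v^u_{x+j})a(v^u_{x+j}).
\]
Here $u\in[0,t]$, the kernel $w$ is dominated by $|W|$, $x\in\R^d$, and $c$ is a finitely supported sequence in $[-1,1]$. Every generator has strength $C$. It is \emph{located} in $Y$ if $w$ vanishes outside $Y\times Y$, or if $c_j=0$ for $x+j\notin Y$, respectively.

A \emph{protocol} of length $L$ is a family of generators $K(\theta)$, $\theta\in[0,L]$, in which $u$ is piecewise continuous and the other data are piecewise constant in $\theta$. If $\beta$ is generated by a protocol, then so is $\beta^{-1}$.

\begin{prop}\label{prop:core}
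Let $t,R>0$ and $\dist(X,Y)\ge R$. Let $A$ be either $a^\#(h)$ with $h$ confined to $X$, or $\ad(v^u_x)\ad(v^u_y)a(v^u_y)a(v^u_x)$ with $x,y\in X$ and $u\in[0,t]$. Let $B$ be either $a^\#(h')$ with $h'$ confined to $Y$, or a generator located in $Y$.
\begin{enumerate}
\item[(i)] We have $\nn{[A,B\}}\lesssim(\ip t/R)^{2s}$.
\item[(ii)] Let $\beta$ be generated by a protocol of length $L$ whose kernels are dominated by $\omega$. Suppose that $\ell,q>0$ and $\int_{|z|>r}\omega\le C_0(\ell/r)^q$ for all $r>0$. Then, with constants that also depend on $q$,
\[
\nn{[\beta(A)-A,B\}}\lesssim L\,\e^{CL}\big((\ip t/R)^{2s}+(\ell/R)^q\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (ii). We use the approximations $\beta_n$ for a large constant $\kappa$, which is fixed in Step~3. Write
\[
\beta(A)-A=\sum_{n\ge4}D_n,\qquad D_4=\beta_4(A)-A,\qquad D_n=\beta_n(A)-\beta_{n-1}(A)\quad(n\ge5).
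\]
Fix $n$ and put
\[
N=3^mn,\qquad\rho=\frac R{2N+2},\qquad k=\frac\rho{32\ip t},\qquad\eps=k^{-s}.
\]
Define the shells $X_i=\{i\rho\le\dist(\cdot,X)<(i+1)\rho\}$ for $0\le i\le2N+1$, and $X_{2N+2}=\{\dist(\cdot,X)\ge R\}$. The \emph{vectors of shell $i$} are the $v^u_x$ with $x\in X_i$ and $u\in[0,t]$, regarded as labelled by $(x,u)$. We add $h$ to shell $0$ and $h'$ to shell $2N+2$. If $A$ or $B$ is not a field operator, we put $h=0$ or $h'=0$, respectively.

\emph{Step 1: Factorizing the overlaps.} Fix $i,j$ with $j\ge i+2$, so that $\dist(X_i,X_j)\ge\rho$. Let $Z$ be the $\rho/2$-neighborhood of $X_i$ and let $\bar\chi_k=(1-\chi_k^2)^{1/2}$. For $v=v^u_x$ in shell $i$ and $v'=v^{u'}_y$ in shell $j$, define vectors in $\fh^3\oplus\C^2$ by
\begin{align*}
\alpha^+_{ij}(v)&=\big(\bar\chi_kv,\ \eps\one_Z\chi_kv,\ \eps^{-1}\one_{Z^{\mathrm c}}\chi_kv,\ 0,\ \eps^{-1}\ip{h',v}\big),&\alpha^+_{ij}(h)&=(0,0,0,\eps,0),\\
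\alpha^-_{ij}(v')&=\big(\bar\chi_kv',\ \eps^{-1}\one_Z\chi_kv',\ \eps\one_{Z^{\mathrm c}}\chi_kv',\ \eps^{-1}\ip{h,v'},\ 0\big),&\alpha^-_{ij}(h')&=(0,0,0,\eps^{-1}\ip{h,h'},\eps).
\end{align*}
The definitions on the right are used if $i=0$ and if $j=2N+2$, respectively. For all vectors $v$ of shell $i$ and $v'$ of shell $j$, including $h$ and $h'$, we have
\begin{equation}\label{eq:factor}
\ip{\alpha^+_{ij}(v),\alpha^-_{ij}(v')}=\ip{v,v'} .
\end{equation}
For each $u$, the families $(\alpha^+_{ij}(v^u_x))_{x\in X_i}$ and $(\alpha^-_{ij}(v^u_y))_{y\in X_j}$ have $\nB\cdot\lesssim\eps$. For the first three components, this is Lemma~\ref{lem:bessel} with $M=2s$. For the fourth, write
\[
\ip{h,v^u_y}=\ip{\one_{X^{\mathrm c}}\e^{-\ii uT}h,\ph_y}+\ip{\e^{-\ii uT}h,\one_X\ph_y}.
\]
Since $h$ is confined to $X$ and $\dist(X,X_j)\ge\rho$, this scalar family has $\nB\cdot\lesssim(\ip t/R)^{2s}+\rho^{-2s}\lesssim\eps^2$. The fifth component is treated in the same way. Confinement also gives $|\ip{h,h'}|\lesssim\eps^2$, so $\alpha^+_{ij}(h)$ and $\alpha^-_{ij}(h')$ have norm $O(\eps)$.

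\emph{Step 2: Making distant shells orthogonal.} Let $\fh'$ be the direct sum of one copy of $\fh^3\oplus\C^2$ for each pair $(i,j)$ with $j\ge i+2$. For a vector $v$ of shell $i$, define $\alpha(v)\in\fh'$ as follows. Its component is $\alpha^+_{ij}(v)$ in the copies $(i,j)$, it is $-\alpha^-_{ji}(v)$ in the copies $(j,i)$, and it is zero in all other copies. There are $O(N^2)$ copies, so
\begin{equation}\label{eq:alpha}
\nB{(\alpha(v^u_x))_x}+\nn{\alpha(h)}+\nn{\alpha(h')}\lesssim N\eps .
\end{equation}
Shells $i$ and $j\ge i+2$ share only the copy $(i,j)$. By \eqref{eq:factor},
\begin{equation}\label{eq:orth}
v\oplus\alpha(v)\perp v'\oplus\alpha(v')\qquad\text{whenever the shell indices of $v$ and $v'$ differ by at least two.}
\end{equation}

\emph{Step 3: The deformation.} For $\lambda\in\R$, replace every vector $v$ in $A$, $B$ and $K(\theta)$ by $v\oplus\lambda\alpha(v)\in\fh\oplus\fh'$. In addition, multiply the kernels of $K(\theta)$ by $1-\lambda^2$ on the set $\{|x-y|>\rho\}$. Denote the results by $A^\lambda$, $B^\lambda$ and $K^\lambda(\theta)$, and let $D_n^\lambda$ be formed from them as $D_n$ was. Put
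\[
\eta=N^2\eps^2+(\ell/\rho)^q .
\]
Let $\lambda^2\le1/\eta$. By \eqref{eq:alpha}, the deformed families have $\nB\cdot\lesssim1$. The deformed kernels are dominated by a function of $L^1$-norm at most $\nn W_1+C_0$. Hence $K^\lambda(\theta)$ is selfadjoint and has a strength $\kappa$ that is independent of $N$, $L$, $t$, $R$ and $\ell$. This is our choice of $\kappa$. Likewise $\nn{A^\lambda}\lesssim1$, and $\nn{[D,B^\lambda\}}\lesssim N\nn D$ for $D\in\cP_N$ of definite parity. Let $\E$ be the compression to the Fock space over $\fh$ and set
\[
G(\lambda)=\E\big([D^\lambda_n,B^\lambda\}\big).
\]
Then $G(0)=[D_n,B\}$. By Lemma~\ref{lem:dyson} and \eqref{eq:trivial},
\begin{equation}\label{eq:Gbound}
\nn{G(\lambda)}\lesssim NL2^{-n}\qquad\text{for }\lambda^2\le1/\eta .
\end{equation}

The function $G$ is a polynomial of degree at most $6N+8$. It is even, because the second quantization of $1\oplus(-1)$ exchanges $\lambda$ and $-\lambda$ and acts as the identity on the Fock space over $\fh$.

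We claim that $G(1)=0$. For $\lambda=1$, let $\fk_i$ be the closed span of the deformed vectors of the shells $0,\dots,i$. Then $A^1\in\cA(\fk_0)$. Each monomial in $K^1(\theta)$ is even and involves one shell or two adjacent shells. By \eqref{eq:orth}, it either commutes with $\cA(\fk_i)$ or belongs to $\cA(\fk_{i+2})$. Lemma~\ref{lem:dyson}\,(i) now gives $D^1_n\in\cA(\fk_{2N})$. All vectors in $B^1$ belong to shell $2N+2$ and are orthogonal to $\fk_{2N}$. This proves the claim.

\emph{Step 4: Conclusion.} Write $G(\lambda)=P(\lambda^2)$. If $\eta\le1$, then \eqref{eq:Gbound} and Markov's inequality on $[0,1/\eta]$ give
\[
\nn{[D_n,B\}}=\nn{P(0)-P(1)}\lesssim\eta N^3L2^{-n}.
\]
If $\eta>1$, the same bound follows from \eqref{eq:Gbound} at $\lambda=0$. Now $\eta\lesssim N^{2+2s+q}((\ip t/R)^{2s}+(\ell/R)^q)$ and $N\lesssim\e^{CL}n$. Summing over $n$ proves (ii).

For (i), apply the same argument with $N=4$, $\eta=N^2\eps^2$ and $A$ in place of $D_n$. The right side of \eqref{eq:Gbound} is then replaced by a constant.
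\end{proof}

\subsection{The tail of the interaction}
With $\ell=1$ and $q=n_W-d$, Proposition~\ref{prop:core} already gives Theorem~\ref{thm:main} with $n_W-d$ in place of $n_W-d/2$. We gain the remaining $d/2$ powers by a bootstrap argument.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Assume \eqref{eq:geom}, let $A,B$ be as in \eqref{eq:AB}, and set
\[
p_0=2s\wedge\Big(n_W-\frac d2\Big),\qquad\delta=2s\wedge(n_W-d),\qquad\gamma=\frac\delta{n_W}\in(0,1),\qquad\ell=R^{1-\gamma}.
\]
A \emph{kick} is an interval of length one on which a protocol equals a fixed generator $\sn(c)$. Consider the protocols $I(w,v^{t-\theta})$, $\theta\in[0,t]$, where $w$ is any kernel dominated by $|W|$, and insert at most $j$ kicks at arbitrary points. Let $\Theta_j$ be the supremum of $\nn{\{\beta(A)-A,B\}}$ over all protocols obtained in this way. We will show that, with $\gamma'=(1-\gamma)(n_W-d)/2>0$ and constants depending on $j$,
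\begin{equation}\label{eq:boot}
\Theta_j\lesssim(t+j)\,\e^{Ct}\big(R^{-p_0}+R^{-\gamma'}\Theta_{j+1}\big).
\end{equation}
Since $\Theta_j\le4$, iterating $\lceil p_0/\gamma'\rceil$ times gives $\Theta_0\lesssim t\e^{Ct}R^{-p_0}$. As $2s\ge s+2$, the theorem then follows from \eqref{eq:reduced}.

To prove \eqref{eq:boot}, fix a protocol with at most $j$ kicks. Its length is $L\le t+j$. Let $w_>=w\one_{\{|x-y|>\ell\}}$ and $w_<=w-w_>$. For $\lambda\in[0,1]$, let $\beta^\lambda$ be generated by the same protocol with kernel $w_<+\lambda w_>$. Proposition~\ref{prop:core}\,(ii) with $\omega=|W|\one_{\{|z|\le\ell\}}$ and $q=2s/\gamma$ gives
\[
\nn{\{\beta^0(A)-A,B\}}\lesssim(t+j)\e^{Ct}R^{-2s}.
\]
By Duhamel's formula,
\begin{equation}\label{eq:dl}
\nn{\partial_\lambda\{\beta^\lambda(A),B\}}\le\int\nn{\{[I(w_>,v^{u(\theta)}),A_\theta],B_\theta\}}\dd\theta,
\end{equation}
where $A_\theta=\beta^\lambda_{\theta,0}(A)$ and $B_\theta=(\beta^\lambda_{L,\theta})^{-1}(B)$. The integral runs over the complement of the kicks, which has length $t$. It remains to bound the integrand by $C\e^{Ct}(R^{-p_0}+R^{-\gamma'}\Theta_{j+1})$. Fix $\lambda$ and $\theta$, and write $v=v^{u(\theta)}$ and $\sn_x=\ad(v_x)a(v_x)$.

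\emph{Step 1: Expansion.} Let $n=4+\lceil(p_0+1)\log_2R\rceil$. Lemma~\ref{lem:dyson} provides odd approximations $A',B'\in\cP_N$ of $A_\theta,B_\theta$, with $n\le N\lesssim\e^{Ct}n$. By parts (ii) and (iii) of that lemma, passing to $A',B'$ changes the integrand in \eqref{eq:dl} by $O(\e^{Ct}R^{-p_0})$. It changes commutators with generators by at most the same order. Next,
\[
\ad(v_x)\ad(v_y)a(v_y)a(v_x)=\sn_x\sn_y-\ip{\ph_x,\ph_y}\ad(v_x)a(v_y).
\]
Integrated against $w_>$, the second term has strength $O(\ell^{-M})$ by Lemma~\ref{lem:bern} and \eqref{eq:slice}. It therefore contributes $O(\e^{Ct}R^{-p_0})$. For the first term, put $C_x=\{[\sn_x,A'],B'\}$ and use the identity
\begin{equation}\label{eq:expand}
\{[\sn_x\sn_y,A'],B'\}=[\sn_x,A'][\sn_y,B']-[\sn_x,B'][\sn_y,A']+\sn_xC_y+C_x\sn_y .
\end{equation}

\emph{Step 2: The products of commutators.} Let $(M_{il})$ be a finite real matrix whose rows have $\ell^2$-norm at most $\mu>0$. Let $\xi'_l$ be independent uniform signs, and consider the Riesz products $\xi_i=\operatorname{Im}\prod_l(1+\ii M_{il}\xi'_l/\mu)$. They satisfy $|\xi_i|\le\sqrt\e<2$ and $M_{il}=\mu\,\mathbf E[\xi_i\xi'_l]$. For $x,y\in[0,1)^d$, it follows that
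\begin{equation}\label{eq:riesz}
\Big\|\sum_{i,l}M_{il}[\sn_{x+i},A'][\sn_{y+l},B']\Big\|\le2\mu\sup_c\nn{[\sn(c),A']}\,\sup_{c'}\nn{[\sn(c'),B']},
\end{equation}
where $c$ and $c'$ are supported on the nonzero rows and columns of the matrix. Both suprema are $O(\e^{Ct})$ by Lemma~\ref{lem:dyson}\,(iii).

We split $w_>$ into three parts, apply \eqref{eq:riesz} to the values of each part at the points $(x+i,y+l)$, and integrate over the two unit cubes.
\begin{itemize}
\item On $\{|x|\le8R,\ |y|\ge12R\}$ we have $|x-y|\ge R$. Hence we can take $\mu\lesssim R^{d/2-n_W}$.
\item On $\{|x|>8R\}$ we can take $\mu\lesssim\ell^{d/2-n_W}$. The first supremum is $O(\e^{Ct}R^{-\delta})$ by Proposition~\ref{prop:core}, used with $\omega=|W|$, length scale one and $q=n_W-d$.
\item On $\{|x|\le8R,\ |y|<12R\}$ the same holds with the second supremum.
\end{itemize}
By the choice of $\gamma$, we have $\ell^{d/2-n_W}R^{-\delta}\le R^{d/2-n_W}$. So the first product in \eqref{eq:expand} contributes $O(\e^{Ct}R^{d/2-n_W})$. The second product is treated in the same way, with $x$ and $y$ exchanged in the three regions.

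\emph{Step 3: The terms containing $C_x$.} Insert the kick $\mu\,\sn(c)$, $|\mu|\le1$, at the point $\theta$ of the protocol of $\beta^\lambda$. Since $\{A,B\}$ is a scalar and $\beta^\lambda_{L,\theta}$ is an automorphism, the definition of $\Theta_{j+1}$ gives
\[
\nn{\{\e^{\ii\mu\sn(c)}A_\theta\e^{-\ii\mu\sn(c)},B_\theta\}-\{A,B\}}\le\Theta_{j+1}.
\]
Replacing $A_\theta,B_\theta$ by $A',B'$ costs $O(2^{-n})$. By Lemma~\ref{lem:bern}, the map $[\sn(c),\cdot\,]$ preserves $\cP_N$ and has norm at most $C_1N$ there, for a constant $C_1\ge1$. For $|\mu|\le(C_1N)^{-1}$, truncating the Taylor series in $\mu$ after order $n$ therefore also costs $O(2^{-n})$. Markov's inequality for the resulting polynomial bounds its derivative at zero:
\[
\Big\|\sum_ic_iC_{x+i}\Big\|=\nn{\{[\sn(c),A'],B'\}}\lesssim N^3(\Theta_{j+1}+2^{-n}).
\]
Moreover, $C_x\in\cP_{2N}$. By \eqref{eq:slice} and Corollary~\ref{cor:bern}\,(iii), the last two terms in \eqref{eq:expand} contribute at most
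\[
CN^4(\Theta_{j+1}+2^{-n})\int_{|z|>\ell}|W(z)|\dd z\lesssim\e^{Ct}\big(R^{-\gamma'}\Theta_{j+1}+R^{-p_0}\big).
\]
Here we used $\ell^{d-n_W}=R^{-2\gamma'}$ and $n\lesssim1+\log R$. This proves \eqref{eq:boot}.
\end{proof}

\subsection{The light cone}
We now apply Proposition~\ref{prop:core}\,(ii) only to protocols of length at most one. We will use the following observation. If $A$ and $B$ in that proposition are not field operators, the interval $[0,t]$ can be replaced by any interval of length $t$. This follows by conjugation with the free dynamics.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cone}}]
Assume \eqref{eq:geom}, and let $A$, $B$ and $\beta$ be as in \eqref{eq:reduced}. Put $m=\lceil t\rceil$ and $\rho=R/m$. It suffices to show that
\begin{equation}\label{eq:goal}
\nn{\{\beta(A)-A,B\}}\lesssim m^2R^d\rho^{-2s}+mR^d\rho^{d-n_W}.
\end{equation}
We may assume $\rho\ge1$. First delete from $w_\Lambda$ all pairs with $|x-y|>\rho$ and $|x|\wedge|y|\le20R$. This changes $K(\theta)$ by $O(R^d\rho^{d-n_W})$ in norm, and hence $\beta(A)$ by $O(mR^d\rho^{d-n_W})$. We keep the notation $K$ and $\beta$.

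Divide $[0,t]$ into $m$ equal intervals and let $r_j=3R+4j\rho$. On the $j$-th interval, write $K=K_{\mathrm a}+K_{\mathrm b}+K_{\mathrm c}$, according to whether $|x|\wedge|y|$ lies in
\[
[0,r_j),\qquad[r_j,r_j+2\rho),\qquad\text{or}\qquad[r_j+2\rho,\infty).
\]
Then $K_{\mathrm a}$ is located in $\{|x|\le r_j+\rho\}$, and $K_{\mathrm a}+K_{\mathrm b}$ in $\{|x|\le r_j+3\rho\}\subset\{|x|\le10R\}$. Both are integrals of monomials with total weight $O(R^d)$.

For a set $E$ of the labels $\mathrm a,\mathrm b,\mathrm c$, let $U_E(\theta)$ be the propagator of $U'=\ii\sum_{e\in E}K_eU$ from $\theta$ to the end of the $j$-th interval. We omit $\theta$ if it is the starting point of the interval. Set
\[
U_j=U_{\mathrm{abc}},\qquad P_j=U_{\mathrm{ab}},\qquad Q_j=U_{\mathrm b}^*U_{\mathrm{bc}},
\]
so that $\beta$ is the conjugation with $U_m\cdots U_1$.

\emph{Step 1: $U_j$ is close to $P_jQ_j$.} The unitaries $U_{\mathrm{abc}}(\theta)U_{\mathrm{bc}}(\theta)^*$ and $U_{\mathrm{ab}}(\theta)U_{\mathrm b}(\theta)^*$ both equal one at the end of the interval. They solve $Y'=-\ii Y\,U_E(\theta)K_{\mathrm a}(\theta)U_E(\theta)^*$ with $E=\mathrm{bc}$ and $E=\mathrm b$, respectively. Let $\beta^{\mathrm b}$ be generated by $K_{\mathrm b}$. Two applications of Duhamel's formula give
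\[
\nn{U_j-P_jQ_j}\le\iint_{\theta<\theta'}\nn{[K_{\mathrm c}(\theta'),\beta^{\mathrm b}_{\theta',\theta}(K_{\mathrm a}(\theta))]}\dd\theta\dd\theta'\lesssim R^d(\rho^{-2s}+\rho^{d-n_W}).
\]
In the last step, we applied Proposition~\ref{prop:core} to each monomial of $K_{\mathrm a}$, with distance $\rho$, a time interval of length one, $\ell=1$ and $q=n_W-d$.

\emph{Step 2: Commutators.} If a unitary $U$ is generated by $K(\theta)$, then $\nn{[U,D]}\le\int\nn{[K(\theta),D]}\dd\theta$ for every $D$. Let $i<j$. The generators of $P_i$ and of the two factors of $Q_j$ are located at distance at least $(j-i)\rho$. Their times lie in an interval of length $j-i+1$. Proposition~\ref{prop:core}\,(i) therefore gives
\[
\nn{[Q_j,P_i]}\lesssim R^d\rho^{-2s}.
\]
The same proposition, with distance $R$ and time $t$, gives $\nn{[Q_j,A]}+\nn{[P_j,B]}\lesssim(\ip t/R)^{2s}\lesssim\rho^{-2s}$.

\emph{Step 3: Summation.} Put $A_0=A$ and $A_j=P_jA_{j-1}P_j^*$. By Step~2, $\nn{[Q_j,A_{j-1}]}\lesssim mR^d\rho^{-2s}$. Together with Step~1, this yields
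\[
\nn{U_jA_{j-1}U_j^*-A_j}\lesssim mR^d\rho^{-2s}+R^d\rho^{d-n_W}.
\]
Summing over $j$ bounds $\nn{\beta(A)-A_m}$ by the right side of \eqref{eq:goal}. Finally, let $P=P_m\cdots P_1$. Since $\{A_m,B\}=P\{A,P^*BP\}P^*$ and $\{A,B\}$ is a scalar, we have $\nn{\{A_m-A,B\}}\le2\nn{[P,B]}\lesssim m\rho^{-2s}$. This proves \eqref{eq:goal}.
\end{proof}

\section{Optimality}\label{sec:opt}
\noindent
The upper bound in Theorem~\ref{thm:opt}\,(i) follows from Theorem~\ref{thm:main} and Remark~\ref{rem:s}. We now prove the lower bounds. We drop the normalization $T\ge1$ and write $\widehat\ph(\xi)=\int\e^{-\ii\xi\cdot x}\ph(x)\dd x$.

\subsection{The external potential}
A single hole in the completely filled state moves as a free particle with a modified one-body Hamiltonian. This gives the following bound.

\begin{lem}\label{lem:hole}
Let $S$ be the Fourier multiplier with the real Schwartz symbol
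\[
S(\xi)=2|\widehat\ph(\xi)|^2\int W(z)\big(\nn\ph^2-\e^{-\ii\xi\cdot z}\ip{\ph_z,\ph}\big)\dd z .
\]
Then $\sup_\Lambda F^\Lambda_t(f,g)\ge|\ip{f,(\e^{-\ii t(T+S)}-\e^{-\ii tT})g}|$ for all $f,g\in\fh$.
\end{lem}

\begin{proof}
We work in the representation $a(h)\mapsto\ad(\bar h)$ of $\cA$. In it, the vacuum vector $\Omega$ is annihilated by all creation operators, and the corresponding state is invariant under $\tau^0$. By the CAR, $I_\Lambda\Omega$ is a multiple of $\Omega$. Hence the closed subspace $\mathcal N=\{D\in\cA:D\Omega=0\}$ is invariant under $\tau^0$ and under $[I_\Lambda,\cdot\,]$. From \eqref{eq:J}, we obtain $[I_\Lambda,a(h)]+a(S_\Lambda h)\in\mathcal N$, where
\[
S_\Lambda h=2\iint w_\Lambda(x,y)\ip{\ph_x,h}\big(\nn\ph^2\ph_x-\ip{\ph_y,\ph_x}\ph_y\big)\dd x\dd y .
\]
Comparing the Dyson series term by term gives $\tau^\Lambda_t(a(f))-a(\e^{\ii t(T+S_\Lambda)}f)\in\mathcal N$. Therefore
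\[
\{\tau^\Lambda_t(a(f))-\tau^0_t(a(f)),\ad(g)\}\Omega=\ip{f,(\e^{-\ii t(T+S_\Lambda)}-\e^{-\ii tT})g}\,\Omega .
\]
The selfadjoint operators $S_\Lambda$ are uniformly bounded, since $\nn{S_\Lambda h}\le\nn{J(h)}\lesssim\nn h$. As $\Lambda\uparrow\R^d$, they converge to $S$ on compactly supported $h$, and hence strongly. The unitary groups then converge strongly as well.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:opt}\,(ii) and of the bound $\mathbf F_t(R)\gtrsim R^{-n_V-4}$}]
Let $W$ be the indicator function of the unit ball. Since $|\ip{\ph_z,\ph}|<\nn\ph^2$ for $z\ne0$, we have $S(\xi)>0$ whenever $\widehat\ph(\xi)\ne0$. Fix a closed ball $D\subset\{\xi_1>0\}$ on which $S>0$, and an $L^2$-normalized smooth function $\zeta$ supported in its interior. For large $k$, let
\[
V(x)=k^{-n_V}\cos(kx_1).
\]
We identify the functions with Fourier support in $\bigcup_{j\in\Z}(D+jke_1)$ unitarily with $L^2(D;\ell^2(\Z))$. This subspace is invariant under $T+\lambda S$ for $\lambda\in[0,1]$. The operator acts in the fiber over $\xi$ by
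\[
(H^\lambda(\xi)\psi)(j)=\Big(\tfrac12|\xi+jke_1|^2+\lambda S(\xi+jke_1)\Big)\psi(j)+\tfrac12k^{-n_V}\big(\psi(j-1)+\psi(j+1)\big),
\]
and the position operator acts as $\ii\nabla_\xi$.

Let $i\in\{0,1\}$. Then $H^\lambda(\xi)-\frac12|\xi+ike_1|^2$ is the sum of two operators. The first is diagonal with entries $d_j=(j-i)k(\xi_1+(j+i)k/2)$. The second is bounded together with all its $\xi$-derivatives, uniformly in $k$ and $\lambda$. We have $d_i=0$, each $d_j$ is affine in $\xi$, and $|d_j|\gtrsim|j-i|k=|\nabla d_j|$ on $D$. On a circle of large fixed radius around zero, the resolvent of the sum and all its $\xi$-derivatives are therefore uniformly bounded for large $k$. The corresponding Riesz projection has rank one. We obtain a simple eigenvalue $E^\lambda_i(\xi)$ of $H^\lambda(\xi)$ with a real normalized eigenvector $\psi^\lambda_i(\xi)=\delta_i+O(1/k)$. All $\xi$-derivatives of $\psi^\lambda_i$ and of $E^\lambda_i-\frac12|\xi+ike_1|^2$ are uniformly bounded.

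The row $j=0$ of the eigenvalue equation shows that the zeroth entry of $\psi^\lambda_1$ is $k^{-n_V-2}(1+O(1/k))$. Moreover, $S(\xi+jke_1)=O(k^{-M})$ for $j\ne0$. The eigenvalue equations and the Feynman--Hellmann formula now give
\begin{align}
\ip{\psi^0_0,\psi^1_1}&=\frac{\ip{\psi^0_0,S\psi^1_1}}{E^1_1-E^0_0}=2S(\xi)\,k^{-n_V-4}(1+O(1/k)),\label{eq:mix}\\
E^1_1-E^0_1&=\int_0^1\ip{\psi^\lambda_1,S\psi^\lambda_1}\dd\lambda=S(\xi)\,k^{-2n_V-4}(1+O(1/k)).\label{eq:shift}
\end{align}

First fix $t\ne0$, let $k=2R/|t|$, and take $g=\zeta\psi^1_1$ and $f=\zeta\e^{-\ii tE^1_1}\psi^0_0$. By the derivative bounds, all moments of $|g|^2$ about $0$ are bounded uniformly in $k$. So are all moments of $|f|^2$ and $|\e^{\ii tT}f|^2$ about $tke_1$. Hence $\ip{f,\e^{-\ii tT}g}=O(k^{-M})$. On the other hand, \eqref{eq:mix} gives
\[
\ip{f,\e^{-\ii t(T+S)}g}=\int|\zeta|^2\ip{\psi^0_0,\psi^1_1}\dd\xi\gtrsim k^{-n_V-4}.
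\]
Restricting $g$ and $f$ to the balls of radius $R/2$ about $0$ and $tke_1$ changes them by $O(k^{-M})$. These balls have distance $R$. Lemma~\ref{lem:hole} gives $\mathbf F_t(R)\ge c_tR^{-n_V-4}$ for large $R$.

For (ii), let $c_0=1/\max_DS$ and choose $k$ such that $t=c_0k^{2n_V+4}$. Take $g=\zeta\psi^0_1$ and $f=\e^{-\ii tT}g$. Since $\psi^0_1=\psi^1_1+O(1/k)$, formula \eqref{eq:shift} gives
\[
\ip{f,(\e^{-\ii t(T+S)}-\e^{-\ii tT})g}=\int|\zeta|^2\big(\e^{-\ii c_0S}-1\big)\dd\xi+O(1/k).
\]
The integral has nonzero imaginary part. We also have $\nn{|x|g}\lesssim1$ and $\nn{|x-tke_1|f}\lesssim t$, because $\nabla E^0_1=ke_1+O(1)$. Restricting $g$ and $f$ to the balls of radius $tk/4$ about $0$ and $tke_1$ thus changes them by $O(1/k)$. The distance of these balls is $tk/2$, a constant multiple of $t^{1+1/(2n_V+4)}$. Lemma~\ref{lem:hole} finishes the proof.
\end{proof}

\subsection{The pair potential}
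Here we use an oscillating interaction, for which a number of pairs of order $R^d$ contribute coherently.

\begin{proof}[\textbf{Proof of the bound $\mathbf F_t(R)\gtrsim R^{d/2-n_W}$}]
Fix $t\ne0$. Constants may depend on $t$. Let $V=0$ and $\Lambda=\{|x|\le5R\}$. Take a normalized $f_0\in C_0^\infty(\{|x|<1\})$ and put $f=R^{-d/2}f_0(\cdot/R)$ and $g=f(\cdot-3Re_1)$. Let $\zeta$ be a smooth radial function with values in $[0,1]$, supported in $\{\frac12\le|z|\le6\}$ and equal to one on $\{1\le|z|\le5\}$. For a small $\delta>0$ to be chosen below, set
\[
W(z)=(6R)^{-n_W}\zeta(z/R)\cos(\delta|z|^2/R).
\]
Let $G(\lambda)=\{\tau^\Lambda_t(a(f)),a(g)\}$, computed with the pair potential $\lambda W$. Then $\mathbf F_t(R)\ge\nn{G(1)}$.

\emph{Step 1: Reduction to first order.} Fix $0<\nu<n_W-d$. For $|\lambda|\le R^\nu$, the potential $\lambda W$ satisfies Hypothesis~\ref{hyp:W} with exponent $n_W-\nu$ and constant one. Since $s$ can be taken arbitrarily large, Theorem~\ref{thm:main} gives $\nn{G(\lambda)}\lesssim R^{d/2-n_W+\nu}$. By Lemma~\ref{lem:dyson}, there is a polynomial $P$ of degree $O(\log R)$ with $\nn{G-P}\lesssim R^{-n_W}$ on this interval. It satisfies $P(0)=0$ and $P'(0)=G'(0)$, because the truncation retains all first-order terms. Two applications of Markov's inequality give $\nn{P''}\lesssim(\log R)^4R^{d/2-n_W-\nu}$ on the interval. Hence
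\[
G(1)=G'(0)+o(R^{d/2-n_W}).
\]

\emph{Step 2: The first-order term.} Let $\Phi$ be the convolution with $\ph$, so that $(\Phi^*h)(x)=\ip{\ph_x,h}$. By Duhamel's formula and \eqref{eq:J}, we have $G'(0)^*=2\ii\iint\Psi(x,y)\ad_x\ad_y\dd x\dd y$, where $\Psi$ is the antisymmetric part of
\[
\int_0^t(\e^{\ii uT}\Phi)^{\otimes2}\Big[w_\Lambda\cdot\big(\Phi^*\e^{\ii(t-u)T}f\otimes\Phi^*\e^{-\ii uT}g\big)\Big]\dd u .
\]
As an integral kernel, $\Psi$ is of trace class. It has a normal form $\Psi=\sum_j\mu_j(h_{2j-1}\otimes h_{2j}-h_{2j}\otimes h_{2j-1})$ with orthonormal $h_j$ and $\mu_j\ge0$. The operators $\ad(h_{2j-1})\ad(h_{2j})+a(h_{2j})a(h_{2j-1})$ commute, and any finite number of them has a joint eigenvector with eigenvalue one. Therefore
\begin{equation}\label{eq:trace}
\nn{G'(0)}\ge2\sum_j\mu_j=\nn\Psi_{\mathrm{tr}}\ge\nn\Psi^2_{L^2}/\nn\Psi_{\mathrm{op}} .
\end{equation}

For $|u|\le|t|$ we have $\nn{\Phi^*\e^{\ii uT}f-\overline{\widehat\ph(0)}f}\lesssim1/R$, and likewise for $g$. Up to an error $O(R^{-n_W-1})$ in $L^2$, the function $\Psi$ is thus obtained from
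\[
\Psi_0(x,y)=W(x-y)\big(f(x)g(y)-g(x)f(y)\big)
\]
by applying the Fourier multiplier $\frac12\overline{\widehat\ph(0)}{}^2\,\widehat\ph(\xi)\widehat\ph(\xi')\int_0^t\e^{\ii u(|\xi|^2+|\xi'|^2)/2}\dd u$. This symbol is continuous and nonzero at the origin. For each $\delta$, we have $(6R)^{n_W}\nn{\Psi_0}\to1$ as $R\to\infty$, since the squared cosine averages to $\frac12$. Also $\nn{\nabla\Psi_0}\lesssim(\delta+R^{-1})R^{-n_W}$. For a small fixed $\delta$ and large $R$, most of the Fourier mass of $\Psi_0$ therefore lies where the symbol is bounded away from zero. Hence $\nn\Psi_{L^2}\gtrsim R^{-n_W}$.

The Fourier transforms of $\e^{\pm\ii\delta|z|^2/R}$ have constant modulus $(\pi R/\delta)^{d/2}$. The Fourier transform of $\zeta(\cdot/R)$ has $L^1$-norm independent of $R$. So $\nn{\widehat W}_\infty\lesssim R^{d/2-n_W}$. Furthermore, $\nn{\Phi^*\e^{\ii uT}f}_\infty\lesssim\nn{\widehat f}_1\lesssim R^{-d/2}$, and likewise for $g$. It follows that $\nn\Psi_{\mathrm{op}}\lesssim R^{-d/2-n_W}$. Now \eqref{eq:trace} gives $\nn{G'(0)}\gtrsim R^{d/2-n_W}$. Together with Step~1, this completes the proof of Theorem~\ref{thm:opt}.
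\end{proof}

\section{Application to the Infinite-Volume Limit}\label{sec:app}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:limit}}]
The bound $\nB{v^u}=\nB{v^0}\lesssim1$ holds for every selfadjoint $T$. By Corollary~\ref{cor:bern}\,(i), whose proof does not use boundedness of the kernel, all operators $\tau^0_u(I_\Lambda)$ have a common strength $\kappa\lesssim\nn W_1$.

If $h$ has compact support, then $x\mapsto\ip{h,\ph_x}$ is integrable. By \eqref{eq:J} and dominated convergence, $[I_{\Lambda_k},a^\#(h)]$ converges in norm to a limit that does not depend on the sequence $(\Lambda_k)$. By the Leibniz rule, density and the uniform bound on the strength, the maps $[I_{\Lambda_k},\cdot\,]\colon\cP_n\to\cP_{n+2}$ converge strongly for each $n$. Since $\tau^0_u$ preserves $\cP_n$, the same holds for $[\tau^0_u(I_{\Lambda_k}),\cdot\,]$.

Let $A\in\cP_n$ and $|t|\le(6\e\kappa)^{-1}$. By dominated convergence, each term of the Dyson series of $\tau^{\Lambda_k}_t(A)$ converges. By \eqref{eq:term}, the series converges uniformly in $k$. Thus $\tau^{\Lambda_k}_t(A)$ converges, and by density this extends to all $A\in\cA$. Products of strongly convergent sequences of isometries converge strongly. Hence the limit $\tau_t$ exists for all $t\in\R$ and satisfies the group law. In particular, each $\tau_t$ is an automorphism.

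Finally, \eqref{eq:trivial} gives for $A\in\cP_n$
\[
\nn{\tau^\Lambda_t(A)-\tau^\Lambda_{t'}(A)}\le\nn{\tau^0_{t-t'}(A)-A}+\kappa n|t-t'|\nn A .
\]
By density, the functions $t\mapsto\tau^\Lambda_t(A)$ are equicontinuous for every $A\in\cA$. This yields locally uniform convergence and strong continuity.
\end{proof}

\end{document}
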